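# A short proof that Small-d codes are optimal-access MSR codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vajha, Balaji and Kumar proved that their Small-d codes are optimal-access minimum storage regenerating codes for $d\in\{k+1,k+2,k+3\}$, with optimal sub-packetization and linear field size. We give a short, self-contained proof for the same codes and every admissible choice of their constants. We view a codeword as a vector of rational functions and cancel all its poles with one Kronecker product of small erasure-locator matrices. This gives both the MDS property and optimal repair. The argument also yields codes for every $d$, over smaller fields than those of Li, Wang, Hu and Ye.

## 1. Introduction

Let $1\le k<d<n$, and put $r=n-k$ and $s=d-k+1$. Consider a linear code of dimension $k\alpha$ over $F=\mathbb F_q$ that stores $\alpha$ symbols on each of $n$ nodes. It is an *optimal-access $(n,k,d)$ MSR code* with sub-packetization $\alpha$ if it has two properties.

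- **MDS.** Any $k$ nodes determine the codeword.
- **Repair.** Any node can be recovered from any $d$ other nodes, called helpers, by reading $\alpha/s$ stored symbols from each.

### 1.1 The theorem

Write $[s]=\{0,\dots,s-1\}$, and let $n=st$ and $\alpha=s^t$. The nodes are the pairs $(x,y)\in[s]\times[t]$. Those with the same $y$ form a *group*. Node $(x,y)$ stores symbols $c_{x,y}(z)$ for $z\in[s]^t$. We write $z[y\to u]$ for $z$ with coordinate $y$ replaced by $u$.

For each group $y$ and all $x,u\in[s]$, fix a *point* $\theta^y_{xu}\in F$ and a *weight* $w^y_{xu}\in F$, with $w^y_{xu}=0$ exactly when $x=u$. Define a code by the $r\alpha$ parity checks

$$
\sum_{y\in[t]}\Bigg(\sum_{x\in[s]}(\theta^y_{x z_y})^{\ell}\,c_{x,y}(z)+\sum_{u\ne z_y}w^y_{z_yu}\,(\theta^y_{z_yu})^{\ell}\,c_{z_y,y}(z[y\to u])\Bigg)=0,
\qquad z\in[s]^t,\ \ \ell\in[r].
\tag{1}
$$

The **Small-d code** [1, Section II] is the following instance. Let $s\in\{2,3,4\}$, let $F$ have characteristic 2, and let $\gamma\in F\setminus\{0,1\}$. With $\oplus$ denoting bitwise exclusive or, put

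$$
(\theta^y_{xu},\,w^y_{xu})=
\begin{cases}
(\lambda_{0,y},\ 0) & x=u,\\
(\lambda_{x\oplus u,\,y},\ 1) & x<u,\\
(\gamma\lambda_{x\oplus u,\,y},\ \gamma) & x>u.
\end{cases}
\tag{2}
$$

Thus $\theta^y$ is the matrix $\Lambda_{s,y}$ of [1], and $w^y_{xu}$ is its $\gamma_{u,x}$. The constants are *admissible* if all the elements $\lambda_{0,y},\lambda_{i,y},\gamma\lambda_{i,y}$, for $y\in[t]$, are distinct and nonzero. Here $i=1$ if $s=2$, and $i\in\{1,2,3\}$ otherwise.

**Theorem 1** (Vajha, Balaji and Kumar [1, Theorem VII.5]). *Let $s\in\{2,3,4\}$, $n=st$ and $s\le r<n$. For every admissible choice of constants, the Small-d code is an optimal-access $(n,k,k+s-1)$ MSR code with $\alpha=s^t$. Admissible constants exist whenever $q$ is a power of 2 with $q>3t$ for $s=2$, or $q>7t$ for $s=3,4$. In particular, one can take $q=O(n)$.*

The field sizes stated in [1] are $q\ge6t+2$ and $q\ge18t+2$. The small improvement comes only from choosing the constants more economically.

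### 1.2 Previous work

The value $\alpha=s^{\lceil n/s\rceil}$ meets the lower bound of Balaji and Kumar [2]. For $d=n-1$, it was attained over fields of linear size in [3, 4, 5]. Rawat, Koyluoglu and Vishwanath [6] attained it for all $d$ over large fields.

The proof of Theorem 1 in [1] orders the indices $z$ by an intersection score and partitions them into classes. Four reductions lead to a family of determinants. These are treated by induction, using explicit factorizations and multiplicity counts. One base case is a $12\times12$ determinant.

The strongest later result for these parameters, and the simplest earlier argument I know, is due to Li, Wang, Hu and Ye [7]. For every $s$ dividing $n$, they construct optimal-access codes with $\alpha=s^{n/s}$ when
$$q\ge sn+(s-1)2^{s-2}.$$
For $n$ large compared with $s$, they need only $q\ge sn+1$.

Their key idea is to reduce the MDS property to conditions within single groups. They do this by making parity-check submatrices block triangular, using permutation equivalences, two elimination lemmas and induction on the number of groups. For repair, they extend the argument to an auxiliary code. Their elimination lemmas assume that all points in a group are distinct, so as stated they do not cover (2).

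More recently, Li, Tang and Song [8] proved a block Vandermonde lemma in which each block may fail to commute with one other block. Their codes have sub-packetization $s^{\lceil n/2\rceil}$.

### 1.3 What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It makes two simplifications.

1. **All groups are handled at once.** One Kronecker product replaces the reductions and induction of [1], and the block elimination and induction of [7]. Elimination requires a matrix built for one group to be invertible at the points of the other groups. We need invertibility only over $F(X)$, which is automatic for a monic matrix polynomial. Repair follows by changing one factor of the product.

2. **No determinant is evaluated.** The condition within a group concerns at most four polynomials of degree at most two, and is checked directly.

Section 4 adds a brief greedy argument that improves the field size for the optimal-access parameters of [7].

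**Theorem 2.** *Let $1\le k<d<n$, $s=d-k+1$ and $t=\lceil n/s\rceil$. An optimal-access $(n,k,d)$ MSR code with $\alpha=s^t$ exists over every finite field with*
$$q\ge\max\{2st,\ 2^{s-2}+2\}.$$

Several ingredients are borrowed. Rational syndromes and erasure locators are classical for scalar codes [9, 10], and matrix polynomials with prescribed null vectors are standard [11]. The formulation by conditions within groups follows [7]. Writing null vectors as polynomials, removing the factor $X-\lambda_{0,y}$, and counting roots of their differences all appear in [1]. No result from these sources is assumed below.

## 2. From one group to the whole code

In this section $s\ge2$ and $F$ are arbitrary. We use two conditions.

**(D) Distinctness.** Different arrays $\theta^y$ share no entry. For every $y$ and $a$, the $2s-1$ entries in row $a$ or column $a$ of $\theta^y$ are distinct.

**(L) Local interpolation.** For every $y$ and every nonempty $B\subseteq[s]$, the only family of polynomials $(f_u)_{u\in B}$ of degree less than $|B|$ satisfying

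$$
f_u(\theta^y_{xu})+w^y_{xu}\,f_x(\theta^y_{xu})=0\qquad(x,u\in B)
\tag{3}
$$

is the zero family.

**Proposition 3.** *If (D) and (L) hold and $s\le r<n$, then (1) defines an optimal-access $(n,k,k+s-1)$ MSR code.*

*Proof.* Let $e_0,\dots,e_{s-1}$ be the standard column basis of $F^s$, and put $v^y_{xu}=e_u+w^y_{xu}e_x$.

**Step 1: rational functions.** To a codeword $c$, attach the vector of rational functions

$$
R=\sum_{x,y,z}c_{x,y}(z)\;\,e_{z_0}\otimes\cdots\otimes\frac{v^y_{xz_y}}{X-\theta^y_{xz_y}}\otimes\cdots\otimes e_{z_{t-1}},
\tag{4}
$$

where the fraction occupies position $y$. Its coordinate at $z$ is

$$
R_z=\sum_{y}\Bigg(\sum_{x}\frac{c_{x,y}(z)}{X-\theta^y_{xz_y}}+\sum_{u\ne z_y}\frac{w^y_{z_yu}\,c_{z_y,y}(z[y\to u])}{X-\theta^y_{z_yu}}\Bigg).
\tag{5}
$$

By (D), the denominators in (5) are distinct. Hence, if $R_z=0$, every code symbol appearing in (5) is zero.

Since $1/(X-\theta)=\sum_{\ell\ge0}\theta^\ell X^{-\ell-1}$, the checks (1) say that the expansion of $R$ contains only the powers $X^{-r-1},X^{-r-2},\dots$. Multiplying by a polynomial of degree at most $r$ leaves only negative powers. Therefore:

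> $(*)$ If $P$ is a matrix of polynomials of degree at most $r$, and $PR$ is a vector of polynomials, then $PR=0$.

**Step 2: a locator for one group.** Fix $y$ and $B\subseteq[s]$, and put $m=|B|$. We construct an $s\times s$ polynomial matrix $L=X^mI+(\text{terms of lower degree})$ such that

$$
\frac{L\,v^y_{xu}}{X-\theta^y_{xu}}\quad\text{is polynomial for all }x\in B,\ u\in[s].
\tag{6}
$$

For $m=0$, take $L=I$. Otherwise, for a polynomial row vector $f=(f_0,\dots,f_{s-1})$, define
$$\Phi(f)=\big(f(\theta^y_{xu})\,v^y_{xu}\big)_{x\in B,\,u\in[s]}\in F^{ms}.$$

Suppose that $\deg f<m$ and $\Phi(f)=0$. Condition (L) gives $f_u=0$ for $u\in B$. Each remaining $f_u$ then vanishes at the $m$ distinct points $\theta^y_{xu}$, $x\in B$, so it is zero too. Thus $\Phi$ is injective on the $ms$-dimensional space of rows of degree less than $m$, and hence maps it onto $F^{ms}$.

Take row $j$ of $L$ to be $X^me_j^{\mathsf T}-f$, where $\deg f<m$ and $\Phi(f)=\Phi(X^me_j^{\mathsf T})$. This gives (6). We call $L$ the *locator* of $B$ in group $y$. Its determinant is monic, so $L$ is invertible over $F(X)$.

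**Step 3: the MDS property.** Suppose that $c$ is supported on a set $E$ of $r$ nodes. Let $L_y$ be the locator of $\{x:(x,y)\in E\}$ in group $y$, and put

$$P=L_0\otimes\cdots\otimes L_{t-1}.$$

This matrix has degree $r$ and is invertible over $F(X)$. By (6), it turns every nonzero term of (4) into a polynomial vector. So $(*)$ gives $PR=0$. Hence $R=0$, and $c=0$ by (5).

Thus the $r\alpha$ columns of the parity-check matrix belonging to any $r$ nodes are independent. The code therefore has dimension $k\alpha$ and is MDS.

**Step 4: repair.** Let $(a,b)$ be the failed node. From each helper, read the $\alpha/s$ symbols with $z_b=a$. By linearity, it suffices to show that the failed node is zero whenever all these symbols are zero.

Exactly $n-1-d=r-s$ nodes are neither failed nor helpers. Call them *idle*, and let $B_y=\{x:(x,y)\text{ is idle}\}$. For $y\ne b$, let $L_y$ be the locator of $B_y$. Put

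$$
p=\prod_{u\in[s]}(X-\theta^b_{au})\prod_{x\in B_b}(X-\theta^b_{xa}),
\qquad
P=L_0\otimes\cdots\otimes\big(p\,e_a^{\mathsf T}\big)\otimes\cdots\otimes L_{t-1},
$$

with $p\,e_a^{\mathsf T}$ in position $b$. Then $P$ has degree $s+(r-s)=r$. Apply it to the term $(x,y,z)$ of (4).

- If $(x,y)$ is the failed node, $p$ cancels the denominator.
- If $(x,y)$ is any other node and $z_b\ne a$, then $e_a^{\mathsf T}$ annihilates the factor in position $b$.
- If $(x,y)$ is a helper and $z_b=a$, the coefficient $c_{x,y}(z)$ is zero.
- If $(x,y)$ is idle and $z_b=a$, the denominator is cancelled by $L_y$ when $y\ne b$, and by $p$ when $y=b$.

So $PR$ is polynomial, and $(*)$ gives

$$0=PR=p\,\Big(\bigotimes_{y\ne b}L_y\Big)\,(R_z)_{z:\,z_b=a}.$$

Hence $R_z=0$ whenever $z_b=a$. Every symbol $c_{a,b}(z)$ of the failed node appears in the expression (5) for $R_{z[b\to a]}$, so it is zero. ∎

## 3. Proof of Theorem 1

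**The constants.** Put $N=3$ if $s=2$, and $N=7$ otherwise. If $q>Nt$, take a primitive element $\gamma$ and set
$$\lambda_{0,y}=\gamma^{Ny},\qquad \lambda_{i,y}=\gamma^{Ny+2i-1}\quad(i\ge1).$$
The elements required to be distinct are then $1,\gamma,\dots,\gamma^{Nt-1}$, so this choice is admissible.

Now take any admissible constants. By Proposition 3, it remains to check (D) and (L). Fix a group and drop $y$ from the notation.

**Condition (D).** The entries in row $a$ or column $a$ are $\lambda_0$ and the pairs $\lambda_{a\oplus u},\gamma\lambda_{a\oplus u}$ for $u\ne a$. By admissibility they are distinct, and different groups share no point.

**Condition (L).** Let $m=|B|$, and let $(f_x)_{x\in B}$ satisfy (3) with degrees less than $m$. The equations with $x=u$ give $f_x=(X-\lambda_0)g_x$ with $\deg g_x\le m-2$. This settles $m=1$.

For each pair $x<u$ in $B$, with $\lambda=\lambda_{x\oplus u}$, the other equations become, in characteristic 2,

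$$
\text{(a)}\quad g_x(\lambda)=g_u(\lambda),
\qquad\qquad
\text{(b)}\quad g_x(\gamma\lambda)=\gamma\,g_u(\gamma\lambda).
$$

It suffices to show that all the $g_x$ are equal. Indeed, take $x=\min B$. Since $\gamma\ne1$, equation (b) then gives the common polynomial the $m-1$ distinct roots $\gamma\lambda_{x\oplus u}$, for $u\in B\setminus\{x\}$, so it is zero.

*Case $m=2$.* The two polynomials are constants, and they are equal by (a).

*Case $m=3$.* Call the polynomials $g_0,g_1,g_2$, in increasing order of their original indices. Let $\rho,\sigma,\tau$ be the values of $\lambda$ for the pairs $01,02,12$. These values are distinct and nonzero.

By (a), the three pairwise sums are scalar multiples of $X+\rho$, $X+\sigma$ and $X+\tau$. The sums add to zero, and these three linear polynomials satisfy only one linear relation up to scale. So, for some $\kappa\in F$,

$$
\begin{aligned}
g_0+g_1&=\kappa(\sigma+\tau)(X+\rho),\\
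g_0+g_2&=\kappa(\rho+\tau)(X+\sigma),\\
g_1+g_2&=\kappa(\rho+\sigma)(X+\tau).
\end{aligned}
\tag{7}
$$

Write (b) as $(1+\gamma)g_u(\gamma\lambda)=(g_x+g_u)(\gamma\lambda)$. Substituting (7) gives

$$
g_1(\gamma\rho)=\kappa\rho(\sigma+\tau),\qquad
g_2(\gamma\sigma)=\kappa\sigma(\rho+\tau),\qquad
g_2(\gamma\tau)=\kappa\tau(\rho+\sigma).
$$

Since $\deg g_2\le1$, the last two values force $g_2(\gamma X)=\kappa(\rho X+\sigma\tau)$. Hence $(g_1+g_2)(\gamma\rho)=\kappa(\rho+\sigma)(\rho+\tau)$. Comparing with the last line of (7) gives $\kappa(\rho+\sigma)(1+\gamma)\rho=0$. Thus $\kappa=0$, and the three polynomials are equal.

*Case $m=4$.* The degrees are at most two, so three distinct roots force a polynomial to vanish. We use this three times.

1. By (a), the sum $g_0+g_1+g_2+g_3$ vanishes at $\lambda_1,\lambda_2,\lambda_3$. So $g_0+g_1=g_2+g_3$. Call this polynomial $h$.

2. By (a), $h(\lambda_1)=0$. Adding (b) for the pairs $02$ and $13$ gives $h(\gamma\lambda_2)=\gamma h(\gamma\lambda_2)$, so $h(\gamma\lambda_2)=0$. The pairs $03$ and $12$ likewise give $h(\gamma\lambda_3)=0$. So $h=0$, that is, $g_0=g_1$ and $g_2=g_3$.

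3. Now (b) for the pairs $01$ and $23$ shows that all four polynomials vanish at $\gamma\lambda_1$. Thus $g_0+g_2=g_0+g_3$ vanishes at $\gamma\lambda_1$ and, by (a), at $\lambda_2$ and $\lambda_3$. So all four polynomials are equal.

This proves (L), and with it Theorem 1. ∎

**Other lengths.** As in [1], shortening covers the case $s\nmid n$. Put $t=\lceil n/s\rceil$ and $\delta=st-n$, and start from the $(st,k+\delta,d+\delta)$ code. Keep the codewords that vanish on $\delta$ fixed nodes, and delete those nodes. The result is an MDS code of dimension $k\alpha$. During repair, the deleted nodes serve as $\delta$ extra helpers whose contents are known to be zero.

## 4. Proof of Theorem 2

By shortening, assume that $n=st$. Choose $2st$ distinct elements $\xi^y_{j,\varepsilon}\in F$, indexed by $y\in[t]$, $j\in\mathbb Z/s\mathbb Z$ and $\varepsilon\in\{0,1\}$. Put

$$
\theta^y_{xu}=\begin{cases}\xi^y_{x+u,\,0}&x\le u,\\ \xi^y_{x+u,\,1}&x>u.\end{cases}
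$$

Among the positions $(a,u)$ and $(u,a)$, the subscript $a+u$ determines $u$. When $u\ne a$, the second subscript distinguishes the two positions. So (D) holds.

Fix $y$. For each nonempty $B$, the equations (3) form a square linear system in the $|B|^2$ coefficients of the $f_u$. Condition (L) says that its determinant $\Delta_B$ is nonzero for every $B$.

Start with all weights equal to zero. Then (3) gives each $f_u$ a set of $|B|$ distinct roots, so every $\Delta_B$ is nonzero.

Now change the weights $w^y_{xu}$ with $x\ne u$, one at a time. This weight affects only the $2^{s-2}$ systems with $B\supseteq\{x,u\}$, and occurs in just one equation of each. Each affected $\Delta_B$ is therefore an affine function of the weight. It is nonzero at the current value $0$, so it has at most one root. Since $q-1>2^{s-2}$, some nonzero value of the weight keeps every $\Delta_B$ nonzero.

After doing this in every group, all off-diagonal weights are nonzero and (L) holds. Proposition 3 completes the proof. ∎

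## References

1. M. Vajha, S. B. Balaji and P. V. Kumar, *Small-d MSR codes with optimal access, optimal sub-packetization and linear field size*, IEEE Trans. Inf. Theory, 2023; arXiv:1804.00598.
2. S. B. Balaji and P. V. Kumar, *A tight lower bound on the sub-packetization level of optimal-access MSR and MDS codes*, Proc. IEEE ISIT, 2018.
3. M. Ye and A. Barg, *Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization*, IEEE Trans. Inf. Theory, 2017; arXiv:1605.08630.
4. B. Sasidharan, M. Vajha and P. V. Kumar, *An explicit, coupled-layer construction of a high-rate MSR code with low sub-packetization level, small field size and all-node repair*, preprint, 2016.
5. J. Li, X. Tang and C. Tian, *A generic transformation to enable optimal repair in MDS codes for distributed storage systems*, IEEE Trans. Inf. Theory, 2018.
6. A. S. Rawat, O. O. Koyluoglu and S. Vishwanath, *Progress on high-rate MSR codes: enabling arbitrary number of helper nodes*, 2016; arXiv:1601.06362.
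7. G. Li, N. Wang, S. Hu and M. Ye, *MSR codes with linear field size and smallest sub-packetization for any number of helper nodes*, IEEE Trans. Inf. Theory, 2024; arXiv:2303.10467.
8. J. Li, X. Tang and L. Song, *New minimum storage regenerating codes with small sub-packetization levels for all admissible repair degrees*, 2026; arXiv:2610.15329.
9. V. D. Goppa, *A new class of linear correcting codes*, Problemy Peredachi Informatsii, 1970.
10. G. D. Forney, *On decoding BCH codes*, IEEE Trans. Inf. Theory, 1965.
11. I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials*, Academic Press, 1982.
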